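\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defin}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\RJ}{\mathrm J}
\newcommand{\Fo}{\mathfrak o}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sz}[1]{|#1|_+}

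\begin{document}

\title{Local integrability of nonabelian Fourier kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonabelian Fourier kernel attached by Braverman and Kazhdan to a reductive group $G$ and a representation $\rho$ of its dual group is conjectured to be a locally integrable function. We prove this for $G=\GL_n$ and every irreducible $\rho$ of positive degree with $\dim\rho>n^2$, over every local field of characteristic zero and with no restriction on the residual characteristic. More generally, we prove it under an inequality between the weights of $\rho$ and the roots, for all real and complex groups and for split $p$-adic groups whose derived group is a product of special linear groups. The main ingredient is an almost orthogonality relation for the tempered characters of $p$-adic $\GL_n$ that is not confined to the elliptic set.
\end{abstract}

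\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical context}

Braverman and Kazhdan (\cite{BK}) proposed to obtain the functional equation of a general automorphic $L$-function $L(s,\pi,\rho)$ from a Fourier transform on the group, as Godement and Jacquet did for the standard $L$-function. Over a local field, this transform is given by an invariant distribution $\RJ^\rho_\psi$ whose eigenvalues are the gamma factors attached to $\rho$. In the standard case the distribution is essentially the function $\psi(\tr\, g)$. The proposal asks that it be a function in general: in the formulation of \cite[Conj.~2.1.1(2)]{LN}, which follows Ng\^o (\cite{Ngo}), the kernel should be locally integrable, and smooth on a generic locus. The subject of this paper is the local integrability.

Given the local Langlands correspondence, the Plancherel formula defines $\RJ^\rho_\psi$ as a distribution. This is the starting point of the recent constructions of the $\rho$-Fourier transform and the $\rho$-Schwartz space in \cite{Getz} and \cite{HY}. It does not tell us that the kernel is a function. The recent survey \cite{Luo} lists that property as an expectation, together with the cases in which a formula is available: the standard representation, tori, the doubling kernel of Jiang, Luo and Zhang (\cite{JLZ}), and the work of Luo and Ng\^o (\cite{LN}) on $\SL_2$ and $\GL_2$ in residual characteristic other than two.

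In \cite{LN}, convergence is handled by cutting the kernel down to finitely many Bernstein components. Such truncations are locally integrable on any $p$-adic group, by a theorem of Moy and Tadi\'c (\cite{MT}; see also \cite{CT}). The kernel itself lives on all components. To sum them, one needs estimates for characters that are uniform in the depth and remain valid near the singular set. We prove such estimates for $\GL_n$ without using any character formula. The summation then turns out to be governed by a condition from invariant theory, which holds for all but a short list of irreducible $\rho$.

\subsection{Organization of the paper}

In Section \ref{sec:kernel} we define the kernel and move its spectral expansion off the unitary axis, where the gamma factor decays like a power of the conductor. In Section \ref{sec:large} we study our condition on $\rho$, and deduce from it the convergence of an integral over a Cartan subalgebra of the dual group.

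Section \ref{sec:orth} is the heart of the paper. We deform the character of a tempered representation of $p$-adic $\GL_n$ by means of Rankin--Selberg integrals. The deformed characters satisfy an exact Plancherel formula with positive terms, and from it we extract the almost orthogonality of the ordinary characters. In Section \ref{sec:crit} we deduce a criterion for a central distribution of unbounded depth to be a function. In Section \ref{sec:proof} we verify the criterion for $\RJ^\rho_\psi$ by counting Langlands parameters.

\subsection{Main results}\label{subsec:main}

Let $F$ be a local field of characteristic zero and $G$ a connected reductive group over $F$. We assume that we are in one of the following cases:
\begin{itemize}
\item[(A)] $F$ is archimedean;
\item[(P)] $F$ is $p$-adic, $G$ is split, and its derived group is a product of groups $\SL_{n_i}$.
\end{itemize}
Let $\rho:{}^LG\to\GL(V)$ be an algebraic representation, trivial on the Galois group in case (P). As usual in this subject, we assume that there is a character $\nu:G\to\Gm$ such that $\rho(\nu^\vee(t))=t^k$ for some integer $k\geq1$.

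\subsubsection{Local integrability}
Let $\wh T$ be a maximal torus of $\wh G$. For a subspace $\Lambda\subset\Lie(\wh T)$, let $r(\Lambda)$ be the number of roots of $\wh G$ that do not vanish identically on $\Lambda$. Let $w(\Lambda)=\dim V-\dim V^\Lambda$ be the corresponding number of weights of $\rho$, counted with multiplicity.

\begin{defin}\label{def:large}
We say that $\rho$ is \emph{large} if $w(\Lambda)>r(\Lambda)+\dim\Lambda$ for every nonzero subspace $\Lambda\subset\Lie(\wh T)$.
\end{defin}

The name is borrowed from Schwarz (\cite{Sch95}), whose $1$-large representations satisfy this inequality.

\begin{thm}\label{thm:main}
If $\rho$ is large, then $\RJ^\rho_\psi$ is represented by a function on $G(F)$ that is locally $L^{1+\epsilon}$ for some $\epsilon>0$, and locally $L^2$ on the regular semisimple set.
\end{thm}

For $\Lambda=\Lie(\wh T)$ the condition reads $\dim\rho>\dim G$. For simple groups this one inequality implies all the others (Proposition \ref{pro:simple}).

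\begin{cor}\label{cor:main}
Suppose that $\Lie(\wh G)$ is the sum of a one-dimensional center and a simple Lie algebra, and that $\rho|_{\wh G}$ is irreducible. If $\dim\rho>\dim G$, then $\RJ^\rho_\psi$ is locally integrable.
\end{cor}

For $\GL_n$, the irreducible representations not covered are, up to duals and twists by the determinant,
$$
\mathbf 1,\quad \mathrm{std},\quad \wedge^2,\quad \Sym^2,\quad \mathrm{Ad},\quad \Sym^3\ (n=2),\quad \wedge^3\ (n=6,7,8).
$$
For the groups $\GL_2$ and $\Gm\times\SL_2$ of \cite{LN}, the corollary covers every symmetric power from the fourth on, including in residual characteristic two. Some hypothesis on $\rho$ is necessary in Theorem \ref{thm:main}; see subsection \ref{subsec:example}.

These results settle only a part of the local proposal. We do not prove generic smoothness, we do not give a closed formula for the kernel, and we do not treat $p$-adic groups outside case (P). Nothing is claimed about the global Poisson summation formula.

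\subsubsection{Almost orthogonality of characters}
Let $F$ be $p$-adic with residue field of order $q$. For a tempered representation $\pi$ of $\GL_n(F)$, put $C(\pi)=q^{a(\pi\times\pi^\vee)}$, where $a$ denotes the conductor exponent. Let $K_m$ be the principal congruence subgroup of level $m$.

\begin{thm}\label{thm:orth}
Let $\Omega\subset\GL_n(F)$ be compact. For every $m\geq2$ and every $K_m$-bi-invariant function $f$ supported in $\Omega$,
$$
\int|\Theta_\pi(f)|^2\,C(\pi)^{-1/2}\ud\mu(\pi)\ll_\Omega m^{3n+2}\int|f(g)|^2\,\Delta(g)^{-1}\ud g.
$$
Here $\mu$ is the Plancherel measure and $\Delta$ is the square root of the absolute value of the Weyl discriminant.
\end{thm}

The Plancherel density is $C(\pi)^{1/2}$ times a ratio of $L$-factors. The measure on the left therefore counts deep and shallow discrete series with comparable weights. In this sense the theorem extends the orthogonality of elliptic characters, on which the inversion formulae of \cite{LN} rest, to all maximal tori. The loss is a power of $m$ rather than of $q^m$.

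\subsection{Notation and conventions}

We fix a nontrivial additive character $\psi$ of $F$. When $F$ is $p$-adic, we write $\Fo$ for its ring of integers and $\varpi$ for a uniformizer, and we take $\psi$ of conductor $\Fo$ and $\vol(\Fo)=1$. Another choice of $\psi$ changes the kernel by a central translation and a constant. We extend $|\cdot|$ from $F$ to its finite extensions, and put $\sz{x}=\max(1,|x|)$.

We write $\Theta_\pi(f)=\tr\,\pi(f)$. Inner products are linear in the first variable. Implied constants may depend on $F$, $G$, $\rho$, the compact set $\Omega$ and fixed exponents, but never on $\pi$, $f$ or $m$.

We use two theorems of Harish-Chandra, valid in characteristic zero (\cite{HC70}, \cite{Wal}).
\begin{itemize}
\item[(H1)] For $\Omega$ compact, the orbital integrals of the characteristic function $1_\Omega$, multiplied by $\Delta$, are bounded on the regular semisimple set.
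\item[(H2)] The function $\Delta^{-1-\epsilon}$ is locally integrable on $G(F)$ for some $\epsilon>0$.
\end{itemize}

\section{The nonabelian Fourier kernel}\label{sec:kernel}

In this section, we define the kernel by its spectral expansion and then shift the contour.

\subsection{Definition}\label{subsec:def}

Suppose first that $F$ is archimedean or that $G$ is a product of general linear groups. A tempered representation $\pi$ has a bounded Langlands parameter $\varphi_\pi$. Put $\gamma(s,\pi)=\gamma(s,\rho\circ\varphi_\pi,\psi)$, and define
\begin{equation}\label{eq:def}
\RJ^\rho_\psi(f)=\int\gamma(\tfrac12,\pi)\,\Theta_\pi(f)\ud\mu(\pi),\qquad f\in C_c^\infty(G(F)).
\end{equation}
By the Plancherel formula, this distribution acts on $\pi$ by $\gamma(\frac12,\pi^\vee)$. This is the normalization of \cite[\S2.4]{LN}. Other normalizations differ by a power of $|\nu|$.

In case (P), the standard representations of the simple factors extend to $G$. Together with the maximal torus quotient, they embed $G$ in a product $\wt G$ of general linear groups with the same derived group. The quotient $S=\wt G/G$ is a torus, $\nu$ extends to $\wt G$, and $\rho$ pulls back to the dual group of $\wt G$.

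Let $\wt\RJ$ be the distribution \eqref{eq:def} on $\wt G(F)$. The gamma factors are unchanged when $\pi$ is twisted by a unitary character of $S(F)$, so $\wt\RJ$ is unchanged under multiplication by these characters. Hence $\wt\RJ$ is supported on $G(F)$, and is a distribution on that group. This distribution is $\RJ^\rho_\psi$, since the $L$-packets of $G(F)$ are defined by restriction from $\wt G(F)$.

\subsection{Shift of the contour}

Let $G$ be as in \eqref{eq:def}. Since $\rho\circ\varphi_\pi$ is bounded, $\gamma(s,\pi)$ is holomorphic for $0<\mathrm{Re}(s)<1$.

\begin{lem}\label{lem:shift}
For $0\leq\sigma<\frac12$,
$$
\RJ^\rho_\psi(f)=\int\gamma(\tfrac12+\sigma,\pi)\,\Theta_\pi(f|\nu|^{\sigma/k})\ud\mu(\pi).
$$
\end{lem}

\begin{proof}
The right-hand side is holomorphic in $\sigma$ for $|\mathrm{Re}(\sigma)|<\frac12$. Indeed, in the $p$-adic case the integral is over a compact set. In the archimedean case, $\Theta_\pi(f|\nu|^{\sigma/k})$ decays rapidly in the infinitesimal character, while the other factors grow polynomially. For $\sigma\in i\R$ the expression is constant, because $\mu$ is invariant under $\pi\mapsto\pi\otimes|\nu|^{\sigma/k}$.
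\end{proof}

\subsection{A non-integrable example}\label{subsec:example}

Let $F$ be $p$-adic, $G=\GL_2\times_{\det}\GL_2$, and let $\rho$ be the tensor product. Here $\dim\rho=4$ and $\dim G=7$. The formula for the kernel given in \cite[\S2.3]{LN} is
$$
\int^{\mathrm{pv}}_{F^\times}\psi(z+x/z)\,|z|^{-2}\ud^\times z,\qquad x=\tr\,g_1+\tr\,g_2.
$$
As $x\to0$, the range $|z|>1$ contributes $O(1)$. On the remaining range, the substitution $u=x/z$ gives $c|x|^{-2}+O(1)$, where $c=\int^{\mathrm{pv}}\psi(u)|u|\ud u=-q^2/(q+1)$. This function is not integrable across the hypersurface $x=0$.

\section{Large representations}\label{sec:large}

In this section, we check Definition \ref{def:large} for simple groups, and we put it in the analytic form in which it will be used.

\subsection{Simple groups}

\begin{pro}\label{pro:simple}
Under the hypotheses of Corollary \ref{cor:main}, $\rho$ is large.
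\end{pro}

\begin{proof}
Write $H=\wh G$, let $H'$ be its derived group, and let $\mathfrak h,\mathfrak h'$ be their Lie algebras. We use the following facts about the irreducible representation $V$ of the simple group $H'$.
\begin{enumerate}
\item Either the algebra $\C[V]^{H'}$ is free, or $V$ is $2$-large (\cite{Sch94}). In the second case the null cone has codimension at least $2$. Moreover, for $j\geq1$, the vectors whose stabilizer in $H'$ has dimension $j$ form a set of codimension at least $j+2$.
\item If $\C[V]^{H'}$ is free, each fiber of $V\to V/\!\!/H'$ is a finite union of orbits (\cite{KPV}, \cite[\S8]{PV}).
\item Since $\dim V>\dim H'$, a generic vector has finite stabilizer (\cite{AVE}) and closed orbit (Popov's criterion, \cite[\S7]{PV}). A generic fiber of $V\to V/\!\!/H'$ is thus a single orbit of dimension $\dim H'$.
\end{enumerate}
Note also that a vector killed by an element of $\mathfrak h\setminus\mathfrak h'$ lies in the null cone, because some element of $\mathfrak h'$ multiplies it by a nonzero scalar.

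Suppose that $V$ is $2$-large. By (1) and the last remark, the vectors whose stabilizer in $H$ has dimension $j\geq1$ form a set of codimension at least $j+1$. Therefore
$$
\dim\{(x,v)\in\mathfrak h\times V\mid x\neq0,\ xv=0\}<\dim V.
$$
This set contains the $H$-translates of $(\Lambda\setminus0)\times V^\Lambda$, whose union has dimension $r(\Lambda)+\dim\Lambda+\dim V^\Lambda$. This gives the required inequality.

Suppose now that $\C[V]^{H'}$ is free. Let $Z$ and $Z'$ be the centralizers of $\Lambda$ in $H$ and $H'$. Both have codimension $r(\Lambda)$. For $v\in V^\Lambda$ we have $\mathfrak h'v\cap V^\Lambda=\Lie(Z')v$, since $\Lambda$ acts semisimply. Hence each $H'$-orbit meets $V^\Lambda$ in finitely many $Z'$-orbits.

If $\Lambda\not\subset\mathfrak h'$, then $V^\Lambda$ lies in the null cone. By (2) it contains an open $Z$-orbit, so
$$
\dim V^\Lambda\leq\dim Z-\dim\Lambda<\dim V-r(\Lambda)-\dim\Lambda.
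$$
If $\Lambda\subset\mathfrak h'$, then by (3) the map $V^\Lambda\to V/\!\!/H'$ is not dominant. By (2) its fibers have dimension at most $\dim Z'-\dim\Lambda$, so
$$
\dim V^\Lambda<(\dim V-\dim H')+(\dim Z'-\dim\Lambda)=\dim V-r(\Lambda)-\dim\Lambda.
$$
This is the required inequality in both cases.
\end{proof}

\subsection{A convergent integral}

Let $X$ be the character lattice of $\wh T$, of rank $d$. Let $L/F$ be either a finite extension of $p$-adic fields or $\C/\R$. Let $E$ be an $F$-form of the $L$-vector space $\Hom(X,L)$, equipped with a norm. In products, $\alpha$ runs over the roots of $\wh G$ and $\xi$ runs over the weights of $\rho$ with multiplicity. The next lemma is a case of power counting in the manner of Weinberg (\cite{Wei}).

\begin{lem}\label{lem:power}
If $\rho$ is large, there exist $0<\sigma<\frac12$ and $\delta>0$ such that
$$
\int_E\sz{\lambda}^{\delta}\prod_\alpha\sz{\alpha(\lambda)}\prod_\xi\sz{\xi(\lambda)}^{-2\sigma}\ud\lambda<\infty.
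$$
\end{lem}

\begin{proof}
Since $\rho$ is large, its weights span $X\otimes\mathbb Q$. Given $\lambda$, choose $\ell_1,\dots,\ell_d$ successively among the roots and weights, so that $|\ell_j(\lambda)|$ is minimal subject to $\ell_j$ lying outside the span $X_{j-1}$ of $\ell_1,\dots,\ell_{j-1}$. Then $|\ell_1(\lambda)|\leq\dots\leq|\ell_d(\lambda)|$, and $\sz{\lambda}\asymp\sz{\ell_d(\lambda)}$. Every root or weight $\ell\in X_j\setminus X_{j-1}$ satisfies $\sz{\ell(\lambda)}\asymp\sz{\ell_j(\lambda)}$. There are finitely many possible sequences $(\ell_j)$, and we fix one.

For integers $0\leq t_1\leq\dots\leq t_d$, the set $B=\{\lambda\in E\mid|\ell_j(\lambda)|\leq2^{t_j}\text{ for all }j\}$ has volume $\ll2^{\sum t_j}$. Indeed, the determinant of any $d$ of its elements is $\ll2^{\sum t_j}$. If $b_1,\dots,b_d\in B$ maximize its absolute value, Cramer's rule gives $B\subset\{\sum x_ib_i\mid|x_i|\leq1\}$.

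Let $\Lambda_j\subset\Lie(\wh T)$ be the annihilator of $X_{j-1}$, and write $t_j=u_1+\dots+u_j$. Decomposing dyadically, we bound the contribution of our sequence by a constant times
$$
\sum_{u_1,\dots,u_d\geq0}\ \prod_{j=1}^d2^{u_j(\delta+\dim\Lambda_j+r(\Lambda_j)-2\sigma w(\Lambda_j))}.
$$
This converges when $\delta$ is small and $\sigma$ is close to $\frac12$.
\end{proof}

\section{Almost orthogonality of tempered characters}\label{sec:orth}

In this section, we prove Theorem \ref{thm:orth} and its archimedean variant. Until subsection \ref{subsec:arch}, $F$ is $p$-adic and $G$ denotes $\GL_n(F)$.

Put $f^x(g)=f(x^{-1}gx)$. Formally, $\int_G\ip{f^x}{f}\ud x$ is a sum of terms $|\Theta_\pi(f)|^2$. The integral diverges, and Arthur's truncation (\cite{Art}) introduces weighted characters, which have no definite sign. We use instead a local analogue of the regularization of Jacquet and Zagier (\cite{JZ}), and show that it preserves positivity.

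\subsection{Rankin--Selberg integrals}

Let $N$ be the upper unipotent subgroup, $v_0=(0,\dots,0,1)$, and $P$ the stabilizer of $v_0$, with right Haar measure $\mathrm d_rp$. For a nonzero row vector $v$, choose $g_v\in G$ with $v_0g_v=v$. We normalize the measures so that
\begin{equation}\label{eq:measure}
\int_Gh(g)\ud g=\int_{F^n}\int_Ph(pg_v)\,|\det pg_v|^{-1}\ud_rp\ud v.
\end{equation}
Realize a tempered representation $\pi$ in its $\psi$-Whittaker model. The inner product $\ip{W}{W'}=\int_{N\backslash P}W\overline{W'}$ is $G$-invariant (\cite{Ber}). Let $\Phi$ be the characteristic function of $\Fo^n$, and put
$$
\Psi(s,W,W')=\int_{N\backslash G}W(g)\overline{W'(g)}\,\Phi(v_0g)|\det g|^s\ud g.
$$
By \eqref{eq:measure}, $\Psi(1,W,W')=\ip{W}{W'}$.

Write $L(s)=L(s,\pi\times\pi^\vee)$. It has at most $n^2$ inverse roots. They lie in the closed unit disc and are permuted by complex conjugation. Hence
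\begin{equation}\label{eq:Lbounds}
L(s)\geq2^{-n^2}\quad(s>0),\qquad L(1)\leq2^{n^2}.
\end{equation}

Let $w_0$ be the antidiagonal permutation matrix, and put $(\iota W)(g)=\overline{W(w_0\,{}^tg^{-1})}$. By the theorem of Gelfand and Kazhdan on contragredients, $\iota$ is an antilinear involution of the Whittaker model. It satisfies $\iota\pi(g)=\pi({}^tg^{-1})\iota$, so it is antiunitary by Schur's lemma.

By \cite[2.7, 8.3]{JPSS}, the integral $\Psi(s,W,W')$ converges absolutely for $\mathrm{Re}(s)>0$, and $\Psi/L$ is a Laurent polynomial in $q^{-s}$. Since $\Phi$ is its own Fourier transform, the functional equation reads
\begin{equation}\label{eq:fe}
\frac{\Psi(1-s,\iota W',\iota W)}{L(1-s)}=\eta\,C(\pi)^{\frac12-s}\,\frac{\Psi(s,W,W')}{L(s)}
\end{equation}
for a constant $\eta$ with $|\eta|=1$. Take $W=W'$ nonzero and fixed by $\iota$, and $s=\frac12$. Both integrals are then positive, so $\eta=1$.

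\subsection{Unfolding}

For $x\in G$ with elementary divisors $\varpi^{a_1},\dots,\varpi^{a_n}$, put $\|x\|=\sum|a_i|$. This function is subadditive and invariant under inversion. For $0<s<1$, put
$$
\omega_s(x)=|\det x|^s\int_{F^n}\Phi(vx)\Phi(v)\ud v=\prod_{a_i\geq0}q^{-sa_i}\prod_{a_i<0}q^{(1-s)a_i}.
$$
Thus $\omega_s(x)\leq q^{-\min(s,1-s)\|x\|}$. Tempered matrix coefficients are bounded by multiples of the Harish-Chandra function $\Xi$, and $\Xi^2\omega_s$ is integrable.

The following identity is a form of the local unfolding of Rankin--Selberg periods; compare \cite[\S18]{SV} and \cite{Xue}. We include a proof for the range of $s$ that we need.

\begin{lem}\label{lem:unfold}
There is a constant $c>0$, independent of $\pi$, such that for $0<s<1$,
$$
\int_G\ip{\pi(x)W_1}{W_2}\overline{\ip{\pi(x)W_3}{W_4}}\,\omega_s(x)\ud x=c\,\Psi(s,W_1,W_3)\,\Psi(1-s,W_4,W_2).
$$
\end{lem}

\begin{proof}
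The unitary representation $\tau=\Ind_N^P\psi$ is irreducible. It is square-integrable, being the restriction to $P$ of any unitary supercuspidal representation of $G$. Its formal degree operator in the sense of Duflo and Moore (\cite{DM}) is determined up to a scalar by its semi-invariance. Since $\mathrm d_r(p_0p)=|\det p_0|\ud_rp$, their orthogonality relation takes the form
\begin{equation}\label{eq:DM}
\int_P\ip{\tau(p)\phi_1}{\phi_2}\overline{\ip{\tau(p)\phi_3}{\phi_4}}\ud_rp=c\,\ip{\phi_1}{\phi_3}\,\ip{|\det|^{-\frac12}\phi_4}{|\det|^{-\frac12}\phi_2},
\end{equation}
whenever all the vectors that appear are square-integrable on $N\backslash P$.

Insert the definition of $\omega_s$ in the integral of the lemma, substitute $x=g_v^{-1}pg_u$, and use \eqref{eq:measure}. The integral becomes
$$
\iint\Phi(u)\Phi(v)\,|\det g_u|^{s-1}|\det g_v|^{-s}\,I(u,v)\ud u\ud v,
$$
where
$$
I(u,v)=\int_P\ip{\pi(pg_u)W_1}{\pi(g_v)W_2}\overline{\ip{\pi(pg_u)W_3}{\pi(g_v)W_4}}\,|\det p|^{s-1}\ud_rp.
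$$
This is the left-hand side of \eqref{eq:DM} for
$$
\phi_i(p)=|\det p|^{\frac{s-1}2}W_i(pg_u)\quad(i=1,3),\qquad
\phi_i(p)=|\det p|^{\frac{1-s}2}W_i(pg_v)\quad(i=2,4).
$$
The square-integrability conditions hold because $\int_{N\backslash P}|W|^2|\det|^{b-1}$ is finite for every $b>0$, by the convergence of $\Psi(b,W,W)$. Applying \eqref{eq:DM}, and then \eqref{eq:measure} in each of the variables $u$ and $v$, we obtain the result.
\end{proof}

\subsection{A Plancherel formula for deformed characters}

Let $f\in C_c^\infty(G)$ be $K_m$-bi-invariant, and let $(W_i)$ be an orthonormal basis of $\pi^{K_m}$. Define a Laurent polynomial $R_\pi$ by
$$
Z_\pi(s)=\sum_i\Psi(s,\pi(f)W_i,W_i)=L(s)\,R_\pi(q^{-s}).
$$
The sum does not depend on the basis, and $Z_\pi(1)=\Theta_\pi(f)$.

\begin{thm}\label{thm:planch}
Suppose that $f({}^tg)=f(g)$. For $0<s<1$,
$$
\int_G\ip{f^x}{f}\,\omega_s(x)\ud x=c\int C(\pi)^{\frac12-s}\,L(s,\pi\times\pi^\vee)\,L(1-s,\pi\times\pi^\vee)\,|R_\pi(q^{-s})|^2\ud\mu(\pi).
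$$
Moreover, $R_\pi(T)$ involves only powers $T^j$ with $|j|\leq mn^2$.
\end{thm}

\begin{proof}
Put $A=\pi(f)$. By the Plancherel formula,
$$
\ip{f^x}{f}=\int\sum_{i,j}\ip{\pi(x)AW_i}{AW_j}\overline{\ip{\pi(x)W_i}{W_j}}\ud\mu(\pi).
$$
The integral is over a set of finite measure, on which $\dim\pi^{K_m}$ is bounded. For fixed $f$, the integrand is $O(\Xi(x)^2)$ uniformly in $\pi$ (\cite{CHH}). We may therefore integrate against $\omega_s$ under the integral sign. By Lemma \ref{lem:unfold}, the result is
\begin{equation}\label{eq:ZZ}
c\int Z_\pi(s)\,\overline{Z_\pi(1-s)}\ud\mu(\pi).
\end{equation}

The symmetry of $f$ gives $\iota A\iota=A^*$. Also, $(\iota W_i)$ is again an orthonormal basis of $\pi^{K_m}$. Hence
$$
\sum_i\Psi(1-s,\iota W_i,\iota AW_i)=\sum_i\Psi(1-s,\iota W_i,A^*\iota W_i)=Z_\pi(1-s).
$$
Summing \eqref{eq:fe} over the pairs $(AW_i,W_i)$, we obtain
\begin{equation}\label{eq:feR}
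R_\pi(q^{s-1})=C(\pi)^{\frac12-s}R_\pi(q^{-s}).
\end{equation}
Substituting this in \eqref{eq:ZZ} proves the formula.

Let $W$ be $K_m$-fixed, $t$ diagonal and $\kappa\in\GL_n(\Fo)$. If $W(t\kappa)\Phi(v_0t\kappa)\neq0$, then $|t_i/t_{i+1}|\leq q^m$ and $|t_n|\leq1$, so $|\det t|\leq q^{mn^2}$. Thus $Z_\pi$, as a Laurent series in $T=q^{-s}$, has no term of degree below $-mn^2$. The same holds for $R_\pi$, since $1/L$ is a polynomial in $T$. The upper bound on the degree follows from \eqref{eq:feR}, because $a(\pi\times\pi^\vee)\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orth}}

We first bound the left-hand side of Theorem \ref{thm:planch}. Put $\|f\|_\Delta^2=\int|f|^2\Delta^{-1}\ud g$.

\begin{lem}\label{lem:geom}
For $f$ supported in $\Omega$ and $\frac12\leq s<1$,
$$
\int_G|\ip{f^x}{f}|\,\omega_s(x)\ud x\ll(1-s)^{-n}\|f\|_\Delta^2.
$$
\end{lem}

\begin{proof}
By the inequality $2|ab|\leq|a|^2+|b|^2$ and the symmetry $x\mapsto x^{-1}$,
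$$
\int_{\|x\|\leq Y}|\ip{f^x}{f}|\ud x\leq\int|f(g)|^2\,\vol\{x\mid\|x\|\leq Y,\ x^{-1}gx\in\Omega\}\ud g.
$$
Let $g$ be regular semisimple with centralizer $G_g$. For any $x$, the set $\{t\in G_g\mid\|tx\|\leq Y\}$ lies in a translate of $\{t\in G_g\mid\|t\|\leq2Y\}$. The eigenvalues of an element of the latter set have valuations in $[-2Y,2Y]$. Its volume is therefore $\ll(1+Y)^n$, uniformly in $g$, as there are finitely many conjugacy classes of maximal tori.

Integrating over $G_g\backslash G$ and using (H1), we bound the volume in the display by $O((1+Y)^n\Delta(g)^{-1})$. Since $\omega_s(x)\leq q^{-(1-s)\|x\|}$, summation by parts finishes the proof.
\end{proof}

The next lemma allows us to pass from $s<1$ to $s=1$.

\begin{lem}\label{lem:poly}
Let $m\geq2$ and $R(T)=\sum_{|j|\leq mn^2}c_jT^j$. Then
$$
|R(q^{-1})|^2\ll m^3\int_{1-m^{-1}}^{1-m^{-3}}|R(q^{-s})|^2\ud s.
$$
\end{lem}

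\begin{proof}
For $1-m^{-1}\leq s\leq1$ and $T=q^{-s}$ we have $(qT)^{mn^2}\asymp1$. We may thus assume that $R$ is a polynomial of degree at most $2mn^2$. The range of integration is an interval of length $\asymp m^{-1}$ in $T$. An affine change of variable takes it to $[-1,1]$ and takes $q^{-1}$ to a point $y=1+O(m^{-2})$ with $y>1$.

The Legendre polynomials satisfy $|P_j(y)|\leq(y+\sqrt{y^2-1})^j$, which is $O(1)$ for $j\leq2mn^2$. Their squared norms are $2/(2j+1)$. Expand $R$ in this basis and apply the Cauchy--Schwarz inequality. This bounds $|R(q^{-1})|^2$ by $O(m^2)$ times the mean of $|R|^2$ over the interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
We may assume that $\Omega$ is stable under transposition. Characters and $\Delta$ are invariant under transposition. Replacing $f(g)$ by $\frac12(f(g)+f({}^tg))$ therefore preserves every $\Theta_\pi(f)$ and does not increase $\|f\|_\Delta$. So we may assume that $f$ is symmetric.

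Let $Q_\pi(s)$ be the integrand on the right-hand side of Theorem \ref{thm:planch}. By \eqref{eq:Lbounds},
$$
Q_\pi(s)\gg C(\pi)^{-1/2}|R_\pi(q^{-s})|^2\quad(0<s<1),\qquad|\Theta_\pi(f)|\ll|R_\pi(q^{-1})|.
$$
Lemma \ref{lem:poly} then gives
$$
|\Theta_\pi(f)|^2C(\pi)^{-1/2}\ll m^3\int_{1-m^{-1}}^{1-m^{-3}}Q_\pi(s)\ud s.
$$
Integrate over $\pi$. By Theorem \ref{thm:planch} and Lemma \ref{lem:geom}, the result is $\ll m^3\cdot m^{-1}\cdot m^{3n}\|f\|_\Delta^2$.
\end{proof}

Theorem \ref{thm:orth} bounds the norm of an operator between Hilbert spaces. Taking tensor products, we obtain the same statement for a product of general linear groups. There $C(\pi)$ is the product over the factors, and $m^{3n+2}$ is replaced by a fixed power $m^b$.

\subsection{Archimedean variant}\label{subsec:arch}

Let $G$ be a connected reductive group over $\R$, and let $M$ be a Levi subgroup that has discrete series modulo its center. Let $\mathfrak a_M$ be the Lie algebra of the split center of $M$. The set $\Pi_2(M)$ of unitary discrete series is a union of $i\mathfrak a_M^*$-orbits. We equip each orbit with the Lebesgue measure $\mathrm d\tau$. Let $\lambda_\tau$ be a Harish-Chandra parameter of $\tau$. The map $\tau\mapsto\lambda_\tau$ has fibers of bounded size.

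\begin{pro}\label{pro:arch}
For $f\in C_c^\infty(G(\R))$ supported in a compact set $\Omega$,
$$
\int_{\Pi_2(M)}|\Theta_{\Ind\,\tau}(f)|^2\ud\tau\ll\|f\|_\Delta^2.
$$
\end{pro}

\begin{proof}
For a Cartan subgroup $S$, let $O_f$ be the orbital integral of $f$ multiplied by $\Delta$, as a function on $S$. It is supported in a fixed compact set. By the Cauchy--Schwarz inequality and (H1), $|O_f|^2\ll O_{|f|^2}$. The Weyl integration formula then gives $\int_S|O_f|^2\ll\|f\|_\Delta^2$.

By the formula for induced characters, $\Theta_{\Ind\,\tau}(f)$ is a fixed linear combination of the integrals $\int_S\Delta_M\Theta_\tau O_f$, over finitely many $S\subset M(\R)$. It suffices to show that $h\mapsto\int_S\Delta_M\Theta_\tau h$ is bounded from $L^2$ of a compact subset of $S$ to $L^2(\Pi_2(M))$.

Write $\Lie(S)=\mathfrak s_c\oplus\mathfrak a_M\oplus\mathfrak a$, where $\mathfrak s_c$ is the compact part and $\mathfrak a$ is the split part inside the derived algebra of $M$. Since $M$ has discrete series, the real roots of $(M,S)$ span $\mathfrak a^*$. Their chambers $\mathcal C$ are therefore simplicial cones. Up to measure zero, our compact set is covered by finitely many pieces $\{s_0\exp U\}$, where $s_0$ is a compact element and $U$ runs over a bounded subset of $\mathfrak s_c+\mathfrak a_M+\mathcal C$. On each piece, Harish-Chandra's formula (\cite{HC65}, \cite[Ch.~XII--XIII]{Kna}) reads
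$$
(\Delta_M\Theta_\tau)(s_0\exp U)=u(U)\sum_yc_y(\tau)\,e^{(y\lambda_\tau)(U)}.
$$
Here $y$ runs over the complex Weyl group of $M$, and $u$ is a function of modulus one independent of $\tau$. The constants $c_y(\tau)$ are bounded independently of $\tau$, and vanish unless $y\lambda_\tau\leq0$ on $\mathcal C$.

The restriction of $y\lambda_\tau$ to $\mathfrak s_c$ lies in a fixed imaginary lattice, and its restriction to $\mathfrak a_M$ is the continuous imaginary parameter. Its restriction to $\mathfrak a$ is real. The coordinates of that restriction with respect to the simple roots of $\mathcal C$ are rational, with bounded denominators. Each term is therefore dominated by a tensor product of three kinds of operators: Fourier coefficients on a bounded set, the Fourier transform, and
$$
h\mapsto\Big(\int_0^Bh(x)e^{-jx}\ud x\Big)_{j\geq0}.
$$
All three are bounded on $L^2$, the last by Hilbert's inequality.
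\end{proof}

\section{A criterion for local integrability}\label{sec:crit}

In this section, $F$ is $p$-adic and $G=\prod_i\GL_{n_i}(F)$. For a bounded measurable function $\mathsf a$ on the tempered dual, we study the distribution
$$
z_{\mathsf a}(f)=\int\mathsf a(\pi)\Theta_\pi(f)\ud\mu(\pi).
$$

\subsection{Statement}

Let $l(\pi)$ be the least $m\geq1$ with $\pi^{K_m}\neq0$. For $\delta\geq0$, put
$$
N_\delta(\mathsf a)^2=\int|\mathsf a(\pi)|^2\,C(\pi)^{1/2}\,q^{\delta l(\pi)}\ud\mu(\pi).
$$

\begin{thm}\label{thm:crit}
If $N_\delta(\mathsf a)<\infty$ for some $\delta>0$, then $z_{\mathsf a}$ is a function that is locally $L^{1+\epsilon}$ for some $\epsilon>0$, and locally $L^2$ on the regular semisimple set.
\end{thm}

Let $e_m$ be the Haar probability measure of $K_m$. Theorem \ref{thm:orth} will show that the functions $z_{\mathsf a}*e_m$ grow at most polynomially in $m$, in a suitable norm. To make them converge, we need to locate their increments.

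\subsection{Support of the increments}

Fix a compact set $\Omega$ that is bi-invariant under $\prod\GL_{n_i}(\Fo)$. The following lemma is a quantitative form of an argument of Howe (\cite{How}). For related estimates on the local constancy of characters, see \cite{MS}.

\begin{lem}\label{lem:support}
There is $\theta>0$ with the following property. Let $m\geq2$ and $m'=\lceil(m+1)/2\rceil$. If $l(\pi)\leq m'$, $g\in\Omega$ and $\tr\big(\pi(g)\pi(e_{m+1}-e_m)\big)\neq0$, then $\Delta(g)\ll q^{-\theta m}$.
\end{lem}

\begin{proof}
Let $\mathcal M=\prod\mathrm M_{n_i}(\Fo)$. The group $K_{m'}/K_{m+1}$ is abelian. Its characters are $\psi_X(1+U)=\psi(\tr\,XU)$, for $X\in\varpi^{-m-1}\mathcal M/\varpi^{-m'}\mathcal M$. The difference $e_{m+1}-e_m$ is the sum of the corresponding idempotents $e_X$ over $X\notin\varpi^{-m}\mathcal M$. For one such $X$ we therefore have $\pi(e_X)\pi(g)\pi(e_X)\neq0$.

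Put $Y=\varpi^{m+1}X\in\mathcal M\setminus\varpi\mathcal M$ and $j=m+1-m'\geq m/2$. The characters $\psi_X$ and $\psi_{gXg^{-1}}$ agree on $K_{m'}\cap gK_{m'}g^{-1}$. Passing to dual lattices, we get $gYg^{-1}-Y\in\varpi^j(\mathcal M+g\mathcal Mg^{-1})$. Since $g\in\Omega$, the entries of $gY-Yg$ are $O(q^{-j})$.

As $\pi$ is irreducible and $\pi^{K_{m'}}\neq0$, there is $h\in G$ with $\pi(e_X)\pi(h)\pi(e_{m'})\neq0$. In the same way, $Y\in\varpi^j(\mathcal M+h\mathcal Mh^{-1})$. The non-leading coefficients of the characteristic polynomial of $Y$ thus lie in $\varpi^j\Fo$.

Let $\mathrm{disc}(g)$ be the product of the discriminants of the characteristic polynomials of the blocks of $g$. A nilpotent element commuting with a regular semisimple element is zero. So, for every matrix entry $Y_{uv}$, the polynomial $\mathrm{disc}(g)Y_{uv}$ vanishes on the variety of commuting pairs $(g,Y)$ with $Y$ nilpotent. By the Nullstellensatz, a fixed power of it lies in the ideal generated by the entries of $gY-Yg$ and the coefficients just mentioned. Evaluate at our pair, choosing an entry that is a unit. A fixed power of $|\mathrm{disc}(g)|$ is then $O(q^{-m/2})$. Finally, $|\mathrm{disc}|\asymp\Delta^2$ on $\Omega$.
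\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}

Put
$$
z_{\mathsf a,m}(g)=\int\mathsf a(\pi)\,\tr\big(\pi(g)\pi(e_m)\big)\ud\mu(\pi).
$$
Then $\int z_{\mathsf a,m}f\ud g=z_{\mathsf a}(e_m*f*e_m)$. In particular, $z_{\mathsf a,m}$ tends to $z_{\mathsf a}$ as a distribution.

By (H2) and H\"older's inequality, there is $2<t'<\infty$ such that $\|f\|_\Delta\ll\|f\|_{L^{t'}}$ for $f$ supported in $\Omega$. Convolution with $e_m$ preserves this support condition and does not increase the $L^{t'}$ norm. The Cauchy--Schwarz inequality and Theorem \ref{thm:orth} give
$$
|z_{\mathsf a}(e_m*f*e_m)|\ll m^bN_0(\mathsf a)\,\|e_m*f*e_m\|_\Delta\ll m^bN_0(\mathsf a)\,\|f\|_{L^{t'}}.
$$
Let $t>1$ be the exponent conjugate to $t'$. By duality,
\begin{equation}\label{eq:polygrowth}
\|z_{\mathsf a,m}\|_{L^t(\Omega)}\ll m^bN_0(\mathsf a),
\end{equation}
with a constant independent of $\mathsf a$.

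For each $m$, write $\mathsf a=\mathsf a'+\mathsf a''$, where $\mathsf a'$ is supported on $l(\pi)\leq m'$ and $\mathsf a''$ on $l(\pi)>m'$. Accordingly, write $z_{\mathsf a,m+1}-z_{\mathsf a,m}=u'_m+u''_m$. We have $N_0(\mathsf a'')\leq q^{-\delta m/4}N_\delta(\mathsf a)$, so \eqref{eq:polygrowth} gives
$$
\|u''_m\|_{L^t(\Omega)}\ll m^bq^{-\delta m/4}N_\delta(\mathsf a).
$$
By Lemma \ref{lem:support}, the restriction of $u'_m$ to $\Omega$ is supported where $\Delta\ll q^{-\theta m}$. That set has volume $\ll q^{-\theta m}$, since $\Delta^{-1}$ is integrable on $\Omega$. For $1<t_1<t$, H\"older's inequality and \eqref{eq:polygrowth} give
$$
\|u'_m\|_{L^{t_1}(\Omega)}\ll m^bq^{-\theta m(1/t_1-1/t)}N_0(\mathsf a).
$$
Both bounds are summable in $m$. Hence $z_{\mathsf a,m}$ converges in $L^{t_1}(\Omega)$, and the limit represents $z_{\mathsf a}$ on $\Omega$. The exponent $t_1$ does not depend on $\Omega$.

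Now let $\Omega_0\subset\Omega$ be a compact open set of regular semisimple elements. For large $m$ it is $K_m$-bi-invariant, and $u'_m$ vanishes on it. For $f$ supported in $\Omega_0$ we have $\|f\|_\Delta\ll\|f\|_{L^2}$, so the bound for $u''_m$ holds in $L^2(\Omega_0)$. Thus $z_{\mathsf a,m}$ converges in $L^2(\Omega_0)$ as well. \qed

\section{Proof of the main theorem}\label{sec:proof}

In this section, we compare the spectral norm of the shifted gamma factor with the integral of Lemma \ref{lem:power}. We assume throughout that $\rho$ is large.

\subsection{Counting inertial types}

Suppose that we are in case (P). Let $\wt G=\prod\GL_{n_i}$ be as in subsection \ref{subsec:def}, and put $n=\sum n_i$. We identify the character lattice of the dual diagonal torus of $\wt G$ with $\Z^n$. It contains $X$.

Choose a central subtorus $Z_1\subset\wt G$ that maps isogenously onto $\wt G/G$, and let $X_1\subset\Z^n$ be its cocharacter lattice. Then $X\oplus X_1$ has finite index in $\Z^n$. Choose a torsion-free compact open subgroup $Z_0\subset Z_1(F)$, so that $G(F)\times Z_0$ is an open subgroup of $\wt G(F)$. Let $\mathcal B$ be the set of connected components of the tempered dual of $\wt G(F)$ on which $Z_0$ acts trivially.

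\begin{lem}\label{lem:count}
There are a finite extension $L/F$ and finitely many $F$-forms $E$ of $\Hom(X,L)$ with the following property. To each $\mathcal O\in\mathcal B$ one can attach a point $\lambda$ of one of these spaces, so that each ball of radius one receives boundedly many components, and so that for $\pi\in\mathcal O$,
$$
C(\pi)\asymp\prod_\alpha\sz{\alpha(\lambda)},\qquad q^{a(\rho\circ\varphi_\pi)}\asymp\prod_\xi\sz{\xi(\lambda)},\qquad q^{l(\pi)}\ll\sz{\lambda}^{\,n}.
$$
\end{lem}

\begin{proof}
A component is determined by the restriction of $\varphi_\pi$ to $I_F\times\SL_2(\C)$, where $I_F$ is the inertia group. The restriction to $I_F$ alone determines it up to boundedly many choices. It also determines the conductor exponents in the lemma up to $O(1)$. This restriction extends to a parameter $\varphi$ of the Weil group $W_F$ with finite image.

By Jordan's theorem, the image of $\varphi$ has an abelian normal subgroup of index bounded in terms of $n$. The field $F$ has finitely many extensions of each degree. There is therefore a single finite Galois extension $L/F$, with group $\Gamma$, such that every such $\varphi$ restricts on $W_L$ to a sum of characters $\chi_1,\dots,\chi_n$ of $L^\times$.

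The group $\Gamma$ permutes the characters in each block. We may thus choose an action of $\Gamma$ on $\{1,\dots,n\}$, preserving the blocks, with $\chi_{\gamma i}=\chi_i\circ\gamma^{-1}$. There are finitely many possible actions.

Fix a nonzero ideal $\mathfrak b$ of $\Fo_L$ such that $\exp:\mathfrak b\to1+\mathfrak b$ is an isomorphism. Write $\chi_i(\exp y)=\psi(\mathrm{Tr}_{L/F}(\lambda'_iy))$ for $y\in\mathfrak b$. The elements $\lambda'_i\in L$ are well defined modulo a fixed fractional ideal, and $\lambda'_{\gamma i}\equiv\gamma\lambda'_i$ modulo that ideal. The averages
$$
\lambda_i=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma^{-1}\lambda'_{\gamma i}
$$
satisfy $\lambda_{\gamma i}=\gamma\lambda_i$ and $|\lambda_i-\lambda'_i|\ll1$. They define a point $\wt\lambda\in\Hom_\Gamma(\Z^n,L)$.

Knowing $\wt\lambda$ up to a bounded error determines the $\chi_i$ on $\Fo_L^\times$ up to boundedly many choices. It then determines $\varphi|_{I_F}$ up to boundedly many choices, because each block of $\varphi|_{I_F}$ embeds in the representation induced from its restriction to $I_L$.

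For $\beta\in\Z^n$, the conductor exponent of the character $\prod\chi_i^{\beta_i}$ is $\max(0,-\mathrm{ord}_L\,\beta(\wt\lambda))+O(1)$. The Herbrand function of $L/F$ is $u\mapsto e(L/F)u+O(1)$, so the ramification breaks over $F$ are those over $L$ divided by $e(L/F)$, up to $O(1)$. For any fixed algebraic representation $\varrho$ of the dual group of $\wt G$, we obtain
\begin{equation}\label{eq:cond}
q^{a(\varrho\circ\varphi_\pi)}\asymp\prod_{\beta\text{ weight of }\varrho}\sz{\beta(\wt\lambda)}.
\end{equation}

The elements of $X_1$ are characters of that dual group. Since $Z_0$ acts trivially, \eqref{eq:cond} shows that the restriction of $\wt\lambda$ to $X_1$ is bounded. Hence $\wt\lambda$ is determined, up to a bounded error, by its restriction $\lambda$ to $X$. The group $\Gamma$ acts through the Weyl group, so it preserves $X$. Thus $\lambda$ lies in $E=\Hom_\Gamma(X,L)$, which is an $F$-form of $\Hom(X,L)$ by Galois descent.

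The first two estimates are \eqref{eq:cond} for the adjoint representation and for $\rho$. The third follows from \eqref{eq:cond} for the standard representation. Indeed, the existence of new vectors (\cite{JPSS81}) gives $l(\pi)\leq\max(1,a(\varphi_\pi))$.
\end{proof}

\subsection{The non-archimedean case}

The Plancherel density of $\GL_n(F)$ is a bounded multiple of the regularized value of $|\gamma(s,\pi\times\pi^\vee,\psi)|$ at $s=0$ (\cite{HII}, \cite[\S2.13]{BP}). The epsilon factor contributes $C(\pi)^{1/2}$, and the $L$-factors contribute $O(1)$. Consequently $\mu(\mathcal O)\ll C(\pi)^{1/2}$ for $\pi\in\mathcal O$. Likewise, for fixed $0<\sigma<\frac12$,
$$
|\gamma(\tfrac12+\sigma,\pi)|\ll q^{-\sigma a(\rho\circ\varphi_\pi)}.
$$

Choose $\sigma$ and $\delta$ so that Lemma \ref{lem:power} holds for each space $E$ of Lemma \ref{lem:count}. Put $\mathsf a(\pi)=\gamma(\frac12+\sigma,\pi)$ if $Z_0$ acts trivially on $\pi$, and $\mathsf a(\pi)=0$ otherwise. By Lemma \ref{lem:count},
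$$
N_{\delta/n}(\mathsf a)^2\ll\sum_{\mathcal O\in\mathcal B}\sz{\lambda}^{\delta}\prod_\alpha\sz{\alpha(\lambda)}\prod_\xi\sz{\xi(\lambda)}^{-2\sigma}.
$$
The summand changes by a bounded factor when $\lambda$ moves in a ball of radius one. The sum is therefore dominated by the integrals of Lemma \ref{lem:power}, and is finite. So Theorem \ref{thm:crit} applies to $z_{\mathsf a}$.

Let $e_{Z_0}$ be the Haar probability measure of $Z_0$. By Lemma \ref{lem:shift},
$$
\wt\RJ*e_{Z_0}=|\nu|^{\sigma/k}z_{\mathsf a}.
$$
On the open subgroup $G(F)\times Z_0$, the left-hand side is $\RJ^\rho_\psi\otimes e_{Z_0}$. Fubini's theorem now gives Theorem \ref{thm:main} in case (P). \qed

\subsection{The archimedean case}

If $F=\C$, we restrict scalars to $\R$ and compose $\nu$ with the norm. The gamma factors change by a constant, and $(\wh G,V)$ is replaced by $(\wh G\times\wh G,V\oplus V)$. The latter is again large: add the inequalities for the two projections of $\Lambda$. So we may assume that $F=\R$.

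By Harish-Chandra's Plancherel formula (\cite{HC76}, \cite[Ch.~XIII]{Kna}), $\mu$ is a sum, over finitely many $M$, of measures $p(\tau)\ud\tau$ on the representations $\Ind\,\tau$ with $\tau\in\Pi_2(M)$. The density satisfies
$$
p(\tau)^2\ll\prod_\alpha\sz{\alpha(\lambda_\tau)},
$$
where we view $\lambda_\tau$ in $\Lie(\wh T)$. By Stirling's formula,
$$
|\gamma(\tfrac12+\sigma,\Ind\,\tau)|\ll\prod_\xi\sz{\xi(\lambda_\tau)}^{-\sigma}.
$$
For fixed $M$, the parameters $\lambda_\tau$ lie in the sum of $i\mathfrak a_M^*$ and a lattice, which together span a real form $E$ of $\Lie(\wh T)$. For $\sigma$ close to $\frac12$, Lemma \ref{lem:power} therefore gives
$$
\int_{\Pi_2(M)}|\gamma(\tfrac12+\sigma,\Ind\,\tau)|^2\,p(\tau)^2\ud\tau<\infty.
$$

Lemma \ref{lem:shift}, the Cauchy--Schwarz inequality and Proposition \ref{pro:arch} now give $|\RJ^\rho_\psi(f)|\ll\|f\|_\Delta$ for $f$ supported in any fixed compact set. By the Riesz representation theorem, $\RJ^\rho_\psi$ is a function such that $|\RJ^\rho_\psi|^2\Delta$ is locally integrable. In particular, it is locally $L^2$ on the regular semisimple set. For $1<t<2$, H\"older's inequality gives
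$$
\int_\Omega|\RJ^\rho_\psi|^t\leq\Big(\int_\Omega|\RJ^\rho_\psi|^2\Delta\Big)^{t/2}\Big(\int_\Omega\Delta^{-t/(2-t)}\Big)^{1-t/2}.
$$
By (H2), this is finite for $t$ close to $1$. This completes the proof of Theorem \ref{thm:main}. Corollary \ref{cor:main} follows by Proposition \ref{pro:simple}. \qed

\end{document}
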